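\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Hc}{\dot H^{1/2}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[A short proof of scattering for the quintic NLS in 2D]{A short proof of scattering for $\dot H^{\frac12}$-bounded solutions of the defocusing quintic Schr\"odinger equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X.~Yu proved that a solution of the defocusing quintic nonlinear Schr\"odinger equation on $\R^2$ is global and scatters as long as its $\Hc$ norm stays bounded. We give a short direct proof, based on a scale-invariant, time-weighted interaction Morawetz estimate. It uses neither concentration compactness nor long time Strichartz estimates, and it gives an explicit bound for the scattering size.
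\end{abstract}
\maketitle

\section{Introduction}

The long time behavior of large solutions to the defocusing nonlinear Schr\"odinger equation (NLS) on $\R^d$,
\begin{equation*}
i\partial_t u+\Delta u=|u|^{p-1}u ,
\end{equation*}
depends on how its scaling compares with its conservation laws. The map $u\mapsto\lambda^{2/(p-1)}u(\lambda^2t,\lambda x)$ takes solutions to solutions and preserves the norm of $\dot H^{s_c}$, where $s_c=\frac d2-\frac2{p-1}$. The local theory at this regularity is due to Cazenave and Weissler \cite{CW}.

When $s_c=1$ or $s_c=0$, the energy or the mass keeps the critical norm bounded. Scattering for the energy-critical equation in three dimensions was proved by Bourgain \cite{B2} for radial data (see also Tao \cite{T1}), and by Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT2} for general data. Dodson \cite{D} treated the mass-critical equation in the plane by means of long time Strichartz estimates in atomic spaces.

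For other values of $s_c$, one may assume a bound on the critical norm and ask whether scattering follows. Kenig and Merle \cite{KM} showed that it does for $s_c=\frac12$ and $d=3$, using concentration compactness and the Lin--Strauss Morawetz inequality. Murphy \cite{Mu} extended this to higher dimensions; see Liu and Xu \cite{LX} for an account of other exponents. The Lin--Strauss inequality is not available in the plane, where the $\Hc$-critical problem is
\begin{equation}\label{NLS}
\begin{cases}
i\partial_t u+\Delta u=F(u):=|u|^4u,\\
u(0)=u_0\in\Hc(\R^2).
\end{cases}
\end{equation}
This case was settled by Yu \cite{Yu}. Her proof extracts a minimal blow-up solution from a profile decomposition and excludes finite-time blow-up by a local mass argument. It then excludes quasi-solitons by a frequency-localized interaction Morawetz estimate, whose errors are controlled by a long time Strichartz estimate in $U^2_\Delta$ spaces.

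More recently, scattering without any a priori bound was proved for data in $H^s$, $s>\frac12$, by Su and Zhao \cite{SZ} for the cubic equation in $\R^3$ and by Wang \cite{W} for the equation in \eqref{NLS}. Chen, Shen, Su, Wu and Zhao \cite{CSSWZ} reached $\Hc(\R^3)$ for radial data. These results do not cover \eqref{NLS} at the critical regularity.

We give a direct proof of Yu's theorem, in the following quantitative form.

\begin{thm}[Main theorem]\label{thm Main}
Let $u:I\times\R^2\to\C$ be a maximal-lifespan solution to \eqref{NLS}, and suppose that $\sup_{t\in I}\|u(t)\|_{\Hc}\le A$ for some $A\ge1$. Then $I=\R$, $u$ scatters in both time directions, and
\begin{equation*}
\int_\R\int_{\R^2}|u(t,x)|^8\,dx\,dt\le\exp(CA^{48}),
\end{equation*}
where $C$ is an absolute constant.
\end{thm}

The starting point is the planar form \cite{CGT,PV} of the interaction Morawetz estimate of \cite{CKSTT1}, which gives
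\begin{equation*}
\int_I\|u(t)\|_{L^8_x}^4\,dt\lesssim\|u\|_{L^\infty_tL^2_x}^2\|u\|_{L^\infty_t\Hc_x}^2 .
\end{equation*}
This estimate does not have the critical scaling, and the mass on its right side may be infinite. We replace it by
\begin{equation}\label{intro Weighted}
\sup_{\tau\in I}\int_I\frac{\|u(t)\|_{L^8_x}^4}{|t-\tau|^{1/2}}\,dt\lesssim A^8,
\end{equation}
which has neither defect. The proof of Theorem \ref{thm Main} has two steps.
\begin{enumerate}
\item[Step 1:] On an interval of length comparable to $N^{-2}$ around $\tau$, we subtract from $u$ the free evolution of the frequencies of $u(\tau)$ below $N$, and apply the interaction Morawetz identity to the difference. The errors are absorbed because the interval is short. Integrating in $N$ gives \eqref{intro Weighted}.
\item[Step 2:] The Duhamel formula gives an integral inequality in one variable for $\|u(t)\|_{L^8_x}$. Together with \eqref{intro Weighted}, it bounds the number of disjoint time intervals that carry a fixed amount of $L^8_{t,x}$ norm.
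\end{enumerate}

Several ingredients are borrowed. Splitting the data at a frequency and evolving one part freely goes back to Bourgain \cite{B1}. Morawetz estimates for a solution minus a free wave are used in work on random data, such as \cite{KMV,SSW}. Time-dependent Morawetz weights in low dimensions appear in Nakanishi \cite{N}, and the quantity $m(N)$ below is a frequency envelope in the sense of Tao. Step 2, with its exceptional intervals and its nested sequence of intervals, is modeled on the radial energy-critical arguments of Bourgain \cite{B2} and Tao \cite{T1}; Bulut \cite{Bu} adapted those to radial solutions with bounded critical norm. What we believe to be new is \eqref{intro Weighted} and its use. It does the work of both the localized Morawetz estimate and the local mass conservation law in those arguments, and it needs no symmetry.

\subsection{Definitions and outline}
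We use the same notions as \cite{Yu}.

\begin{defn}[Solution]
A solution on an interval $I$ is a function that lies in $C(J;\Hc)\cap L^8(J\times\R^2)$ for each compact interval $J\subset I$ and satisfies
\begin{equation*}
u(t)=e^{i(t-t_0)\Delta}u(t_0)-i\int_{t_0}^te^{i(t-s)\Delta}F(u(s))\,ds\qquad(t_0,t\in I).
\end{equation*}
It has maximal lifespan if no solution on a larger interval extends it. We call it \emph{regular} on $J$ if it lies in $C^1(J;H^k)$ for every $k$.
\end{defn}

\begin{defn}[Scattering and scattering size]
A solution on $\R$ scatters if $e^{-it\Delta}u(t)$ has limits in $\Hc$ as $t\to\pm\infty$. The scattering size on $J$ is $S_J(u)=\int_J\int_{\R^2}|u|^8\,dx\,dt$.
\end{defn}

We write $\|\cdot\|_r$ for the norm of $L^r(\R^2)$, use the unitary Fourier transform, and sum over repeated spatial indices. The constants $c$, $C$ and those implicit in $\lesssim$ are absolute unless a subscript indicates otherwise. In particular, they do not depend on $A$.

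Section \ref{sec Prelim} recalls standard inequalities and the local theory. Section \ref{sec Morawetz} carries out Step 1. Section \ref{sec Blowup} carries out Step 2 and proves Theorem \ref{thm Main}.

\section{Preliminaries}\label{sec Prelim}
This section contains only standard material; general references are \cite{BCD,T2}.

\subsection{Estimates from harmonic analysis}
On $\R^2$ we use the Sobolev inequalities
\begin{equation*}
\|\phi\|_4\lesssim\|\phi\|_{\Hc},\qquad\|\phi\|_8\lesssim\|\phi\|_{\dot H^{3/4}},\qquad\|\phi\|_8\lesssim\||\nabla|^{1/2}\phi\|_{8/3},
\end{equation*}
and Hardy's inequality $\||x|^{-1/2}\phi\|_2\lesssim\|\phi\|_{\Hc}$. On the line we use the Hardy--Littlewood--Sobolev inequality
\begin{equation}\label{eq HLS}
\big\||t|^{-3/4}*h\big\|_{L^8(\R)}\lesssim\|h\|_{L^{8/3}(\R)} .
\end{equation}

\begin{lem}[Momentum bound]\label{lem Momentum}
For $\phi\in H^1(\R^2)$ and $y\in\R^2$,
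\begin{equation*}
\Big|\int_{\R^2}\frac{x-y}{|x-y|}\cdot\bar\phi\,\nabla\phi\,dx\Big|\lesssim\|\phi\|_{\Hc}^2 .
\end{equation*}
\end{lem}

\begin{proof}
Take $y=0$ and put $\omega=x/|x|$. By duality it suffices to bound $\omega\phi$ in $\Hc$. Recall that $\|\psi\|_{\Hc}^2=c\iint|\psi(x)-\psi(x')|^2|x-x'|^{-3}\,dx\,dx'$. The integral $\int|\omega(x)-\omega(x')|^2|x-x'|^{-3}\,dx'$ converges for $x\ne0$, and equals $C/|x|$ by rotation and scaling. Hence
\begin{equation*}
\|\omega\phi\|_{\Hc}^2\lesssim\|\phi\|_{\Hc}^2+\||x|^{-1/2}\phi\|_2^2\lesssim\|\phi\|_{\Hc}^2 .\qedhere
\end{equation*}
\end{proof}

\subsection{Dispersive and Strichartz estimates}
The free evolution satisfies
\begin{equation}\label{eq Dispersive}
\|e^{it\Delta}\phi\|_8\lesssim|t|^{-3/4}\|\phi\|_{8/7}.
\end{equation}
If $i\partial_tv+\Delta v=G$ on an interval containing $t_0$, and $(q,r)$ is one of $(\infty,2)$, $(4,4)$, $(8,\frac83)$, then the Strichartz estimate reads
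\begin{equation*}
\|v\|_{L^q_tL^r_x}\lesssim\|v(t_0)\|_2+\|G\|_{L^{4/3}_{t,x}} .
\end{equation*}
With Sobolev embedding, this gives
\begin{equation}\label{eq Strichartz}
\|e^{it\Delta}\phi\|_{L^8(\R\times\R^2)}\lesssim\|\phi\|_{\Hc}.
\end{equation}

\subsection{Local theory}
The following is the theory of Cazenave and Weissler \cite{CW}. We recall its proof in the form we need.

\begin{thm}[Local well-posedness]\label{thm LWP}
Each $u_0\in\Hc(\R^2)$ gives rise to a unique maximal-lifespan solution $u:I\times\R^2\to\C$. Moreover:
\begin{enumerate}[(i)]
\item On each compact interval $J\subset I$, $u$ is a limit of regular solutions in $C(J;\Hc)\cap L^8(J\times\R^2)$.
\item If $S_I(u)<\infty$, then $I=\R$ and $u$ scatters.
\end{enumerate}
\end{thm}

\begin{proof}
Put $\|v\|_X=\|v\|_{L^8_{t,x}}+\||\nabla|^{1/2}v\|_{L^4_{t,x}}$. For $\sigma\ge0$, the fractional product rule \cite{GO} gives
\begin{equation}\label{eq Product}
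\||\nabla|^\sigma(v_1\cdots v_5)\|_{L^{4/3}_{t,x}}\lesssim_\sigma\sum_{k}\||\nabla|^\sigma v_k\|_{L^4_{t,x}}\prod_{l\ne k}\|v_l\|_{L^8_{t,x}} .
\end{equation}
By Strichartz and the case $\sigma=\frac12$, Picard iteration converges in $X\cap C_t\Hc$ on any interval where the free evolution of the data is small in $X$. The limit depends continuously on the data. For data in $\bigcap_kH^k$, the cases $\sigma=0,2$ bound the iterates in $L^\infty_tH^2\subset L^\infty_{t,x}$. Then $\|F(v)\|_{H^k}\lesssim_k\|v\|_\infty^4\|v\|_{H^k}$ and Gronwall's inequality show that the solution is regular. Uniqueness follows on short intervals from \eqref{eq HLS}, \eqref{eq Dispersive} and
\begin{equation*}
\|F(u)-F(v)\|_{8/7}\lesssim\big\||u|+|v|\big\|_4^2\,\big\||u|+|v|\big\|_8^2\,\|u-v\|_8 .
\end{equation*}

If $J\subset I$ is compact, then $u(J)$ is compact in $\Hc$, so one time step works for all data near $u(J)$. Approximating the data by Schwartz functions and taking finitely many steps proves (i).

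For (ii), cut $I$ into finitely many intervals on which $\|u\|_{L^8_{t,x}}$ is small. Strichartz and \eqref{eq Product} give $|\nabla|^{1/2}F(u)\in L^{4/3}(I\times\R^2)$, so $e^{-it\Delta}u(t)$ converges in $\Hc$ at both ends of $I$. The solution could be continued past a finite end, so $I=\R$.
\end{proof}

\section{Time-weighted interaction Morawetz estimate}\label{sec Morawetz}
We now prove \eqref{intro Weighted}. From here until Section \ref{sec Proof}, $u$ is a regular solution on a compact interval $J$, and
\begin{equation*}
\sup_{t\in J}\|u(t)\|_{\Hc}\le A,\qquad A\ge1,\qquad f(t):=\|u(t)\|_8 .
\end{equation*}

\begin{thm}[Time-weighted interaction Morawetz estimate]\label{thm Weighted}
For every $\tau\in J$,
\begin{equation*}
\int_J\frac{f(t)^4}{|t-\tau|^{1/2}}\,dt\lesssim A^8 .
\end{equation*}
\end{thm}

\subsection{Interaction Morawetz estimate relative to a free wave}
Let $z=e^{it\Delta}\phi$ with $\phi\in\bigcap_kH^k$. Set
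\begin{equation*}
w=u-z,\qquad\rho=|w|^2,\qquad p=2\im(\bar w\nabla w),
\end{equation*}
and
\begin{equation*}
\MM(t)=\iint\frac{x-y}{|x-y|}\cdot p(t,x)\,\rho(t,y)\,dx\,dy .
\end{equation*}
By Lemma \ref{lem Momentum},
\begin{equation}\label{eq Action}
|\MM|\lesssim\|w\|_2^2\|w\|_{\Hc}^2 .
\end{equation}

\begin{lem}\label{lem Morawetz}
At each time in $J$,
\begin{equation}\label{eq Mass}
\Big|\frac d{dt}\|w\|_2^2\Big|\le2\|z\|_\infty\|u\|_5^5
\end{equation}
and
\begin{equation}\label{eq Morawetz}
\begin{aligned}
c\|w\|_8^4\le\MM'&+C\|w\|_2^2\Big(\big\||x|^{-1}*|z|^6\big\|_\infty+\|\nabla z\|_\infty\|u\|_5^5\Big)\\
&+C\|w\|_{\Hc}^2\|z\|_\infty\|u\|_5^5 .
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Write $F=F(u)$. Since $i\partial_tw+\Delta w=F$, the local mass and momentum identities are
\begin{align*}
\partial_t\rho+\partial_kp_k&=2\im(\bar wF),\\
\partial_tp_j+4\partial_k\re(\partial_j\bar w\,\partial_kw)-\partial_j\Delta\rho&=2\re(\bar F\partial_jw-\bar w\,\partial_jF).
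\end{align*}
Substitute $w=u-z$ on the right. As $\bar uF$ is real, the first right side equals $-2\im(\bar zF)$, which gives \eqref{eq Mass}. As $2\re(\bar F\partial_ju-\bar u\,\partial_jF)=-\frac43\partial_j|u|^6$, the second equals
\begin{equation*}
-\partial_jP-4\re(\bar F\partial_jz),\qquad\text{where}\quad P=\tfrac43|u|^6-2\re(\bar zF).
\end{equation*}
Young's inequality gives $P\ge-C|z|^6$. This is where the defocusing sign enters.

Let $a(x)=|x|$, and denote its derivatives by $a_j$, $a_{jk}$. The $a_j$ are bounded, $|a_{jk}|\le|x|^{-1}\in L^1+L^\infty$, and $\Delta a=|x|^{-1}$. All the densities above lie in $L^1\cap L^\infty$ together with their spatial derivatives. We may therefore differentiate $\MM$ and integrate by parts:
\begin{align}
\MM'={}&\iint a_{jk}(x-y)\big[4\re(\partial_j\bar w\,\partial_kw)(x)\rho(y)-p_j(x)p_k(y)\big]\,dx\,dy\label{eq M1}\\
&+\iint\frac{-\Delta\rho(x)\,\rho(y)}{|x-y|}\,dx\,dy+\iint\frac{P(x)\rho(y)}{|x-y|}\,dx\,dy\label{eq M2}\\
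&-\iint a_j(x-y)\big[4\re(\bar F\partial_jz)(x)\rho(y)+2p_j(x)\im(\bar zF)(y)\big]\,dx\,dy .\label{eq M3}
\end{align}

For \eqref{eq M1}, note that $a_{jk}(x-y)=e_je_k/|x-y|$, where $e$ is a unit vector orthogonal to $x-y$. Put $\alpha=|e\cdot\nabla w(x)||w(y)|$ and $\beta=|w(x)||e\cdot\nabla w(y)|$. The integrand is at least $4(\alpha^2-\alpha\beta)/|x-y|$. Exchanging $x$ and $y$ exchanges $\alpha$ and $\beta$, so \eqref{eq M1} is at least $2\iint(\alpha-\beta)^2|x-y|^{-1}\,dx\,dy\ge0$.

For \eqref{eq M2}, convolution with $|x|^{-1}$ is the operator $2\pi|\nabla|^{-1}$. So the first integral equals
\begin{equation*}
2\pi\|\rho\|_{\Hc}^2\gtrsim\|\rho\|_4^2=\|w\|_8^4 .
\end{equation*}
The second is at least $-C\|w\|_2^2\,\||x|^{-1}*|z|^6\|_\infty$.

In \eqref{eq M3}, estimate the first term directly, and apply Lemma \ref{lem Momentum} to the $x$ integral in the second. The two terms are $O(\|w\|_2^2\|\nabla z\|_\infty\|u\|_5^5)$ and $O(\|w\|_{\Hc}^2\|z\|_\infty\|u\|_5^5)$. This proves \eqref{eq Morawetz}.
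\end{proof}

\subsection{Short time estimate}
Fix $\tau\in J$, and for $N>0$ define
\begin{equation*}
m(N)=\int_{\R^2}\min\{1,|\xi|/N\}^{3/2}\,|\hat u(\tau,\xi)|^2\,d\xi .
\end{equation*}

\begin{prop}\label{prop Short}
There is an absolute constant $\delta\in(0,1)$ such that, for every $N>0$,
\begin{equation}\label{eq Short}
\int_{\{t\in J:\ N|t-\tau|^{1/2}\le\delta A^{-4}\}}f(t)^4\,dt\lesssim A^2m(N).
\end{equation}
\end{prop}

\begin{proof}
Translate $\tau$ to $0$. Replacing $u$ by $N^{-1/2}u(t/N^2,x/N)$ preserves $A$, multiplies both sides of \eqref{eq Short} by $N$, and reduces us to $N=1$. Put
\begin{equation*}
T=\delta^2A^{-8},\qquad J'=J\cap[-T,T],\qquad b=m(1)^{1/2}.
\end{equation*}
Then $b\le A$, because $\min\{1,|\xi|\}^{3/2}\le|\xi|$.

We use Lemma \ref{lem Morawetz} with $\hat\phi=\mathbf 1_{|\xi|\le1}\hat u(0)$. With this choice,
\begin{equation*}
\|w(0)\|_2\le b,\qquad\|w(t)\|_{\Hc}\le2A,\qquad\|z(t)\|_{\dot H^{3/4}}\le b .
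\end{equation*}
Sobolev embedding, and Cauchy--Schwarz on $\{|\xi|\le1\}$, give
\begin{equation*}
\|z(t)\|_8+\|z(t)\|_\infty+\|\nabla z(t)\|_\infty\lesssim b .
\end{equation*}
Since $|x|^{-1}\in L^1+L^4$, it follows that $\||x|^{-1}*|z|^6\|_\infty\lesssim\|z\|_\infty^6+\|z\|_8^6\lesssim b^6$.

Consider the finite quantities
\begin{equation*}
Y=\int_{J'}f^4\,dt,\qquad E=\int_{J'}\|u\|_5^5\,dt,\qquad M=\sup_{J'}\|w\|_2^2 .
\end{equation*}
By H\"older and Sobolev, $\|u\|_5^5\le\|u\|_4^3\|u\|_8^2\lesssim A^3f^2$. Hence
\begin{equation}\label{eq E}
E^2\lesssim A^6TY=\delta^2A^{-2}Y .
\end{equation}
By \eqref{eq Mass}, $M\lesssim b(b+E)$. Now integrate \eqref{eq Morawetz} over $J'$, and use \eqref{eq Action} and $f^4\lesssim\|w\|_8^4+b^4$. This gives
\begin{equation*}
Y\lesssim Tb^4+M(A^2+Tb^6+bE)+A^2bE .
\end{equation*}
Since $b\le A$, we have $Tb^4\le b^2$ and $Tb^6\le1$. Therefore, using \eqref{eq E} in the last step,
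\begin{equation*}
Y\lesssim b(b+E)(A^2+bE)\le A^2(b+E)^2\lesssim A^2b^2+\delta^2Y .
\end{equation*}
For small $\delta$ the last term is absorbed, and $Y\lesssim A^2b^2$.
\end{proof}

\subsection{Integration over frequencies}
\begin{proof}[Proof of Theorem \ref{thm Weighted}]
Integrate \eqref{eq Short} over $N\in(0,\infty)$ with respect to $dN$. Since $\int_0^\infty\min\{1,|\xi|/N\}^{3/2}\,dN=3|\xi|$, Tonelli's theorem gives
\begin{equation*}
\delta A^{-4}\int_J\frac{f(t)^4}{|t-\tau|^{1/2}}\,dt\lesssim A^2\|u(\tau)\|_{\Hc}^2\le A^4 .\qedhere
\end{equation*}
\end{proof}

\begin{rmk}[Main difference with \cite{Yu}]
In \cite{Yu} the solution is truncated to frequencies above $N$ on an interval that may be far longer than $N^{-2}$. The errors then involve spacetime norms of the low frequencies on that interval, and this is why a long time Strichartz estimate is needed. Here the length of the interval is tied to $N$, so fixed-time bounds on $z$ suffice. Long intervals are reached by taking $N$ small.
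\end{rmk}

\section{Impossibility of blow-up}\label{sec Blowup}
In this section we deduce a bound for the scattering size from Theorem \ref{thm Weighted}.

\begin{thm}[Spacetime bound]\label{thm Bound}
Under the assumptions of Section \ref{sec Morawetz}, $S_J(u)\le\exp(CA^{48})$.
\end{thm}

Let $t_0$ be the left endpoint of $J$, and put $g(t)=\|e^{i(t-t_0)\Delta}u(t_0)\|_8$. By \eqref{eq Strichartz}, $\|g\|_{L^8(\R)}\lesssim A$. By H\"older and Sobolev, $\|F(u)\|_{8/7}\le\|u\|_4^2\|u\|_8^3\lesssim A^2f^3$. The Duhamel formula and \eqref{eq Dispersive} therefore give
\begin{equation}\label{eq Volterra}
f(t)\le g(t)+C_0A^2\int_{t_0}^t\frac{f(s)^3}{(t-s)^{3/4}}\,ds\qquad(t\in J),
\end{equation}
with $C_0$ absolute. The proof of Theorem \ref{thm Bound} makes no further use of the equation.

\subsection{Small intervals}
Let $\eta=c_0/A$, where $c_0\in(0,1)$ is an absolute constant fixed in the proof of Lemma \ref{lem Concentration}. We may assume that $(n+1)\eta^8\le S_J(u)<(n+2)\eta^8$ for an integer $n\ge1$. Choose $t_0<t_1<\dots<t_{n+1}$ in $J$ so that the intervals $J_l=[t_l,t_{l+1}]$ satisfy
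\begin{equation*}
\|f\|_{L^8(J_l)}=\eta\qquad(0\le l\le n).
\end{equation*}
Call an index $l\in\{0,\dots,n-1\}$ \emph{exceptional} if $\|g\|_{L^8(J_{l+1})}>\eta/4$. The number of exceptional indices is $O((A/\eta)^8)=O(A^{16})$.

\begin{lem}[Concentration]\label{lem Concentration}
If $l\in\{0,\dots,n-1\}$ is not exceptional, then
\begin{equation*}
\int_{J_{l+1}}\frac{f(t)^4}{(t-t_l)^{1/2}}\,dt\gtrsim A^{-40}.
\end{equation*}
\end{lem}

\begin{proof}
Let $t\in J_{l+1}$, and split the integral in \eqref{eq Volterra} at $s=t_l$. Let $h(t)$ be the contribution of $s>t_l$, including the factor $C_0A^2$. By \eqref{eq HLS},
\begin{equation*}
\|h\|_{L^8(J_{l+1})}\lesssim A^2\|f\|_{L^8(J_l\cup J_{l+1})}^3\lesssim c_0^2\eta .
\end{equation*}
We fix $c_0$ so small that this norm is at most $\eta/4$. For $s<t_l$, H\"older's inequality and Theorem \ref{thm Weighted} give
\begin{equation*}
\int_{t_0}^{t_l}\frac{f(s)^3\,ds}{(t-s)^{3/4}}
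\le\Big(\int_J\frac{f(s)^4\,ds}{|t-s|^{1/2}}\Big)^{3/4}\Big(\int_{-\infty}^{t_l}\frac{ds}{(t-s)^{3/2}}\Big)^{1/4}
\lesssim\frac{A^6}{(t-t_l)^{1/8}} .
\end{equation*}
Thus $f\le g+h+CA^8(t-t_l)^{-1/8}$ on $J_{l+1}$. Multiply by $f^7$, integrate over $J_{l+1}$, and apply H\"older's inequality to each term:
\begin{equation*}
\eta^8\le\tfrac12\eta^8+CA^8\eta^6\Big(\int_{J_{l+1}}\frac{f(t)^4}{(t-t_l)^{1/2}}\,dt\Big)^{1/4}.
\end{equation*}
The last integral is therefore $\gtrsim\eta^8A^{-32}\gtrsim A^{-40}$.
\end{proof}

\subsection{Counting the small intervals}
For $\tau\in J$ put
\begin{equation*}
\theta_l(\tau)=\frac{|J_l|}{|J_l|+|t_l-\tau|}\in(0,1].
\end{equation*}

\begin{lem}[Bisection]\label{lem Bisection}
For any block of $2^k$ consecutive intervals $J_l$, there is a point $\tau$ in their union such that the sum of $\theta_l(\tau)$ over the block is at least $k/4$.
\end{lem}

\begin{proof}
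The case $k=0$ is trivial. For $k\ge1$, let $L$ be the total length, and divide the block into its first and last $2^{k-1}$ intervals. By induction, choose $\tau$ in the half of smaller total length so that this half contributes at least $(k-1)/4$. Throughout the block, $\theta_l(\tau)\ge|J_l|/(2L)$. The other half has length at least $L/2$, so it contributes at least $1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm Bound}]
Let $\tau\in J$ and $l<n$. For $t\in J_{l+1}$ we have $t-t_l\ge|J_l|$, and hence
\begin{equation*}
|t-\tau|\le(t-t_l)+|t_l-\tau|\le\frac{t-t_l}{\theta_l(\tau)} .
\end{equation*}
If $l$ is not exceptional, Lemma \ref{lem Concentration} now gives
\begin{equation*}
\theta_l(\tau)\le\theta_l(\tau)^{1/2}\lesssim A^{40}\int_{J_{l+1}}\frac{f(t)^4}{|t-\tau|^{1/2}}\,dt .
\end{equation*}
Sum over $l$, using $\theta_l\le1$ for the exceptional indices. By Theorem \ref{thm Weighted},
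\begin{equation*}
\sum_{l=0}^{n-1}\theta_l(\tau)\lesssim A^{16}+A^{40}A^8\lesssim A^{48}\qquad\text{for every }\tau\in J .
\end{equation*}
By Lemma \ref{lem Bisection}, the left side is at least $\frac14\lfloor\log_2n\rfloor$ for some $\tau$. Therefore $S_J(u)\le n+2\le\exp(CA^{48})$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec Proof}
\begin{proof}[Proof of Theorem \ref{thm Main}]
Let $J\subset I$ be a compact interval. By Theorem \ref{thm LWP}(i), $u$ is the limit in $L^8(J\times\R^2)$ of regular solutions whose $\Hc$ norms are at most $2A$ on $J$. Applying Theorem \ref{thm Bound} to these solutions gives $S_J(u)\le\exp(CA^{48})$, with a larger absolute constant $C$. Since $J$ is arbitrary, $S_I(u)$ obeys the same bound. By Theorem \ref{thm LWP}(ii), $I=\R$ and $u$ scatters.
\end{proof}

\end{document}
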